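# A Truthful Prophet Inequality for Combinatorial Auctions with Few Samples and Unknown Arrival Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an online combinatorial auction, $m$ items are sold to $n$ bidders who arrive one at a time, and the goal is to maximize social welfare. We consider XOS valuations drawn from independent, possibly unbounded distributions that the seller knows only through samples. We give a truthful, $(2+\varepsilon)$-competitive posted-price mechanism that uses $O(\varepsilon^{-2}\log(m/\varepsilon))$ samples per bidder. It needs no information about the arrival order, which an adversary may choose adaptively.

With known distributions, the optimal ratio of $2$ is attainable in every order. The truthful mechanisms that approach it from samples, due to Dütting et al. and to Rubinstein and Singla, must be given the order in advance. We remove this assumption. A second mechanism achieves the same guarantee with $O(n/\varepsilon^2)$ samples, regardless of the number of items. Both hide each arriving bidder among sampled copies of herself, which turns the availability of every item into a martingale.

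## 1 Introduction

We study a seller who owns $m$ distinct items and meets $n$ bidders in sequence. Each bidder has a private valuation for bundles of items. When she arrives, she must irrevocably be given a bundle of unsold items and charged for it. The seller wants the total value of the bundles to be close to the offline optimum, and wants honest behavior to be in each bidder's interest.

No guarantee is possible without some information about future bidders. We make the usual assumption of prophet inequalities, that valuations are drawn independently, but give the seller only samples of the distributions. We do not bound the values. Most of the optimal welfare may therefore come from events too rare to appear in any sample.

For XOS valuations and known distributions, Feldman, Gravin and Lucier [10] showed that item prices secure half of the optimal welfare, whatever the arrival order. This is best possible even for one item [14]. Their prices are expectations, which cannot be estimated for unbounded values. Dütting et al. [7] asked how many samples a truthful mechanism needs, and reached the ratio $2+\varepsilon$ with polynomially many. Rubinstein and Singla [19] reduced the number to $O(\log\log m)$ for constant $\varepsilon$. Both results assume that the seller knows the entire arrival order beforehand. This leaves open whether the full guarantee of [10], with its indifference to the order, can be recovered from samples.

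We show that it can, up to $\varepsilon$, and that logarithmically many samples suffice. Our mechanism never simulates the sale in advance. It simulates copies of the bidder who has just arrived, and uses their purchases to track the probability that each item survives.

## 2 Related Work

Prophet inequalities go back to Krengel and Sucheston [14]. Azar, Kleinberg and Weinberg [2] began their study under sample access, and Rubinstein, Wang and Weinberg [20] showed that for a single item, one sample gives the optimal ratio.

For XOS bidders without incentive constraints, Dütting et al. [7] obtained a constant ratio from one sample. Chawla and Dang [5] improved the constant, and the optimal ratio $2$ was reached in [6] and [17]. These are allocation algorithms and are not designed to be truthful.

Among truthful mechanisms, the prices of [10] can be learned from polynomially many samples if values are bounded and an additive error is allowed. The reduction of Banihashem et al. [3] from algorithms to posted prices needs a number of samples that is exponential in $m$ in our setting (see [7]). The closest results to ours are [7] and [19]. If the order is known, the dependence on $m$ in [19] is better than ours.

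Several of our tools have appeared before. Multiplicative price updates were used for truthful online auctions by Bartal, Gonen and Nisan [4]. Ghuge, Singla and Wang [11] update prices against a target consumption learned from a sample; see also [9]. Those results need many copies of each item, whereas we have one. Dividing by the probability of availability is the idea behind Alaei's magician [1]. Completing a valuation to a full profile with independent draws is taken from [10].

Hartline, Kleinberg and Malekian [12] hide an agent among sampled replicas to obtain Bayesian incentive compatibility. Reiffenhäuser [18] runs VCG among exchangeable bidders for secretary matching, and computes an item's probability of sale from the uniformly random position of the arriving bidder. We use that symmetry calculation in Lemma 1, and its combination with VCG in Section 9.

## 3 Notation and Preliminaries

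**Problem Definition.** A valuation $u:2^{[m]}\to\mathbb R_{\ge0}$ is *XOS* if every bundle $T$ has *supporting values* $a^T(j)\ge0$, for $j\in T$, such that
$$\sum_{j\in T'}a^T(j)\le u(T')\quad\text{for all }T'\subseteq T,$$
with equality for $T'=T$. Valuations are monotone and $u(\emptyset)=0$. This class contains all monotone submodular functions.

Bidder $i$ has a valuation $v_i\sim D_i$, independently of the others, and $D=\prod_iD_i$. We write $\mathrm{OPT}$ for the expected maximum welfare and assume that it is finite. We write $\mathrm{ALG}$ for the expected welfare of the mechanism. The mechanism has independent samples from each $D_i$ and learns the identity of each bidder on arrival.

Let $d$ be a known bound on the number of items $j$ with $u(\{j\})>0$, for every valuation $u$ that can occur. One can always take $d=m$.

**Arrival Order.** Before each step, an adversary picks the next bidder. The adversary knows $D$ and sees everything that the mechanism has read, drawn or done so far. It does not see the valuations of future bidders, the samples that are still unread, or future coin flips.

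**Strategic Setting.** A bidder's utility is her value minus her payment. A mechanism is *universally truthful* if honest reporting is a dominant strategy for every realization of the samples and coins.

A *demand query* asks for a utility-maximizing subset of an offered set at given item prices $p$. We fix a tie-breaking rule that never picks an item $j$ with $u(\{j\})\le p_j$. Such a rule exists because XOS valuations are subadditive, so dropping such an item never lowers utility. The same rule is applied to bidders and to samples.

**Offline Relaxation.** The configuration LP of a profile $v$ maximizes $\sum_{i,T}y_{i,T}v_i(T)$ over $y\ge0$. It requires $\sum_Ty_{i,T}\le1$ for each bidder $i$ and $\sum_i\sum_{T\ni j}y_{i,T}\le1$ for each item $j$. Its value is at least the maximum welfare, and it can be solved in polynomial time with demand queries [16]. Fix a deterministic solver, let $a_i^T$ be supporting values for $v_i$, and put
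$$f_{ij}(v)=\sum_{T\ni j}y_{i,T},\qquad w_{ij}(v)=\sum_{T\ni j}y_{i,T}\,a_i^T(j).$$
Then
$$\sum_if_{ij}(v)\le1\ \text{ for all }j,v,\qquad\text{and}\qquad\sum_{i,j}\mathbb E_{v\sim D}[w_{ij}(v)]\ge\mathrm{OPT}.\tag{1}$$

**Online Mechanisms.** Any item may be the one that a rare, very valuable bidder wants at the end. A mechanism with ratio close to $2$ must therefore keep each item unsold with probability about $1/2$. The median prices of [7] are chosen to achieve this. However, a bidder whose favorite items are gone turns to others, so the probability of selling an item depends on the order. We have to control this probability during the sale.

## 4 Our Results

**Theorem 1.** *For every $\varepsilon\in(0,1/2)$, there is a universally truthful mechanism for XOS bidders that uses $O(\varepsilon^{-2}\log(d/\varepsilon))$ samples per bidder and achieves $\mathrm{ALG}\ge(\frac12-\varepsilon)\,\mathrm{OPT}$ against an adaptive adversary. It offers each bidder a set of items at posted item prices, and it runs in polynomial time with value and demand queries.*

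In particular, $O(\log m)$ samples suffice for constant $\varepsilon$, whatever the number of bidders. If each valuation involves only a bounded number of items, constantly many samples suffice. Our second result removes the dependence on the items, at the cost of efficiency and item prices.

**Theorem 2.** *For every $\varepsilon\in(0,1/2)$, there is a universally truthful mechanism for XOS bidders that uses $O(n/\varepsilon^2)$ samples per bidder and achieves $\mathrm{ALG}\ge(\frac12-\varepsilon)\,\mathrm{OPT}$ against an adaptive adversary.*

The constant $1/2$ cannot be improved [14]. To our knowledge, no truthful mechanism was previously known to approach it for unbounded XOS valuations in unknown order from finitely many samples, even against a non-adaptive adversary.

Both proofs rest on one property. The mechanism maintains a weight $S_j$ for every item. When a given bidder arrives, the indicator that $j$ is available, divided by $S_j$, has expectation exactly $1$. This holds no matter how the adversary selects the bidders before her.

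## 5 The Mechanism

We first describe the part shared by both mechanisms. Let $J$ be the set of unsold items and $K$ an integer parameter. Initially $J=[m]$ and $S_j=1$ for all $j$.

> **Algorithm 1 (one step, for arriving bidder $i$).**
> 1. Draw $\tau\in[K]$ uniformly. Form a list $u^1,\dots,u^K$ with $u^\tau=v_i$ and fresh samples from $D_i$ in the other positions.
> 2. Compute bundles $B^1,\dots,B^K\subseteq J$, which may overlap, by a rule that does not depend on $\tau$.
> 3. Give $B^\tau$ to the bidder and set $J\leftarrow J\setminus B^\tau$.
> 4. For each $j$, let $N_j=|\{t:j\in B^t\}|$ and set $S_j\leftarrow S_j(1-N_j/K)$.

For Theorem 1, the bundles in line 2 are purchases at changing prices. A purchase raises an item's price. The price falls in proportion to the share of the item that the configuration LP gives to a sampled copy of the bidder. We use the parameters
$$\eta=\frac{\varepsilon}{121},\qquad k=\lceil\eta^{-2}\rceil,\qquad R=kd,\qquad K=\lceil\eta^{-2}\ln R\rceil.$$

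> **Algorithm 2.**
>
> *Preparation.* Read $k$ sample profiles. Let $Q_j$ be the largest value for $\{j\}$ among these $nk$ valuations, and set $p_j=Q_j/R$. Read $k$ further profiles $g^1,\dots,g^k$. They form the *table*, whose row $h$ is $g_h^1,\dots,g_h^k$.
>
> *Line 2 of Algorithm 1, for bidder $i$.* Set all $N_j=0$. For rounds $t=1,\dots,K$:
>
> - (a) Offer the set $O=\{j\in J:S_j(1-N_j/K)\ge1/3\}$ at prices $p$. Let $B^t$ be the demand of $u^t$.
> - (b) Form a *reference profile* $z$. Here $z_i$ is a fresh sample from $D_i$, and for each $h\ne i$, $z_h$ is an independent uniform entry of row $h$. Put $r_j=f_{ij}(z)$ for all $j$.
> - (c) For each $j\in J$, put $b_j=\mathbf 1[j\in B^t]$ and update
> $$p_j\leftarrow p_j\bigl(1+\eta(S_jb_j-r_j/2)\bigr),\qquad N_j\leftarrow N_j+b_j.$$
>
> The bidder pays the prices of round $\tau$ for $B^\tau$.

The set $J$ and the weights $S_j$ stay fixed during the $K$ rounds. In particular, the simulated copies after position $\tau$ may still choose items that the real bidder has bought.

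**Feasibility and Truthfulness.** The bidder receives only unsold items. Her offer is determined before she is asked anything, and she gets her favorite bundle under that offer. The mechanism is therefore universally truthful and individually rational. It uses $2k+2K-1=O(\varepsilon^{-2}\log(d/\varepsilon))$ samples per bidder and solves $nK$ configuration LPs.

We call $S_j(1-N_j/K)$ the *running weight* of $j$. It never increases. It decreases only when it is at least $1/3$, and then by $S_j/K\le1/12$. Hence, throughout Algorithm 2,
$$S_j\ge1/4.\tag{2}$$

## 6 The Mechanism's Independence Property

### 6.1 Assumptions and Definitions

This section applies to any instance of Algorithm 1 in which all weights stay positive.

Since $v_i$ and its samples are identically distributed, the list $u^1,\dots,u^K$ is i.i.d. and independent of $\tau$. We may draw all randomness belonging to bidder $i$ in advance: her list, her position $\tau$, and the samples and table indices of her reference profiles. These variables are revealed only when she arrives, and at that moment they are independent of the history.

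Let $\mathcal F_s$ be the history after step $s$, including the adversary's choice of the next bidder. Thus $\mathcal F_0$ contains the preparation. Let $\mathcal G_s$ consist of $\mathcal F_{s-1}$ and all variables of the bidder in step $s$ except $\tau$. Write $\sigma(i)$ for the step in which $i$ arrives. An argument $(s)$ denotes a value after step $s$.

**Definition 1.** The *normalized availability* of item $j$ is $M_j(s)=\mathbf 1[j\in J(s)]/S_j(s)$.

### 6.2 The Independence Lemma

**Lemma 1.** *For all steps $s$, items $j$ and bidders $i$:*

1. $\mathbb E[M_j(s)\mid\mathcal G_s]=M_j(s-1)$.
2. $\mathbb E[M_j(\sigma(i)-1)\mid\mathcal F_0]=1$.
3. *Given $\mathcal G_s$, the expected welfare of step $s$ is $\frac1K\sum_tu^t(B^t)$.*

*Proof.* The bundles and the counts $N_j$ are determined by $\mathcal G_s$, while $\tau$ is uniform given $\mathcal G_s$. This proves (3).

If $j$ is already sold, both sides of (1) are zero. Otherwise $j$ survives the step with conditional probability $1-N_j/K$, and its weight is multiplied by the same factor. This proves (1).

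Hence $M_j$ is a martingale with respect to $(\mathcal F_s)$, and $M_j(0)=1$. The time $\sigma(i)-1$ is a bounded stopping time, so optional stopping gives (2). ∎

## 7 Implications and Proof Outline

By Lemma 1, if $S_j$ stays close to or above $1/2$, each bidder can collect about half of her LP share of item $j$. We need two further facts. The weights must indeed stay large, and the revenue must make up for the prices that bidders face. Both follow from the price update, provided that the reference profiles ask for each item about once in total.

To state this last condition, fix the table and let $z$ be a reference profile for bidder $i$. Define
$$x_{ij}=\mathbb E[f_{ij}(z)\mid\text{table}],\qquad\mu_{ij}=\mathbb E[w_{ij}(z)\mid\text{table}],\qquad X_j=\sum_ix_{ij}.$$
Without the conditioning, $z$ has law $D$. So (1) gives
$$\sum_{i,j}\mathbb E[\mu_{ij}]\ge\mathrm{OPT}.\tag{3}$$

The load $X_j$ has mean at most $1$, but we need concentration. Moreover, $\mu_{ij}$ can be heavy-tailed and correlated with $X_j$, so the concentration must survive weighting by $\mu_{ij}$.

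We use the Hoeffding–Efron–Stein decomposition [8, 13]. A bounded function $\varphi$ of independent coordinates can be written as $\sum_{A\subseteq[n]}\varphi^A$. The component $\varphi^A$ depends only on the coordinates in $A$ and integrates to zero over each of them. The components are orthogonal in $L^2$.

**Lemma 2.** *For all $i$ and $j$, $\ \mathbb E[\mu_{ij}(X_j-1)^+]\le\frac{2}{\sqrt k}\,\mathbb E[\mu_{ij}]$.*

*Proof.* Let $\phi(v_{-i})=\mathbb E_{v_i\sim D_i}[w_{ij}(v)]\ge0$. Then $\mu_{ij}$ is the average of $\phi$ over all ways of choosing one entry from each row $h\ne i$. Permuting the entries within rows changes neither $X_j$ nor the law of the table. Therefore
$$\mathbb E[\mu_{ij}(X_j-1)^+]=\mathbb E[\phi(g^1_{-i})(X_j-1)^+],\qquad\mathbb E[\mu_{ij}]=\mathbb E[\phi(g^1_{-i})].$$
It suffices to show $\mathbb E[(X_j-1)^+\mid g^1]\le2/\sqrt k$ for every $g^1$, which we now fix.

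Put $\kappa=k-1$. Let $\tilde D_h$ be uniform on $g_h^2,\dots,g_h^k$, and let $\tilde D=\prod_h\tilde D_h$. Given a profile $v$, form $v'$ by replacing each coordinate with the corresponding coordinate of $g^1$, independently with probability $1/k$. Define $F_h(v)=\mathbb E[f_{hj}(v')]$. Then $F_h\ge0$ and $\sum_hF_h\le1$ pointwise. Let
$$U=\sum_h\mathbb E_{v\sim\tilde D}[F_h(v)],\qquad V=\sum_h\mathbb E_{v\sim D_h\times\tilde D_{-h}}[F_h(v)].$$
Clearly $U\le1$. In the $h$-th term of $V$, coordinate $h$ escapes replacement with probability $\kappa/k$. In that case $v'$ is distributed as a reference profile for $h$. Hence $X_j\le(k/\kappa)V$, and
$$(X_j-1)^+\le\frac1\kappa+\frac k\kappa\,|U-V|.\tag{4}$$

Decompose each $F_h$ with respect to $D$, and let $\Psi_A=\sum_{h\in A}F_h^A$. Integrating coordinate $h$ against $D_h$ removes exactly the components with $h\in A$. Thus
$$U-V=\sum_{A\ne\emptyset}\mathbb E_{\tilde D}[\Psi_A].$$

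The term for $A$ is an average of $\kappa^{|A|}$ evaluations of $\Psi_A$ at table entries. Any two different evaluations, for the same set or for different sets, are uncorrelated. Indeed, some table entry occurs in only one of them, and integrating over that entry gives zero. By Cauchy–Schwarz, and since $|A|\kappa^{-|A|}\le1/\kappa$,
$$\mathbb E[(U-V)^2]=\sum_{A\ne\emptyset}\frac{\|\Psi_A\|_2^2}{\kappa^{|A|}}\le\sum_{A\neq\emptyset}\frac{|A|}{\kappa^{|A|}}\sum_{h\in A}\|F_h^A\|_2^2\le\frac1\kappa\sum_h\|F_h\|_2^2\le\frac1\kappa.$$
The last step uses $\sum_hF_h^2\le\sum_hF_h\le1$. By (4), the expectation in question is at most $1/\kappa+k/\kappa^{3/2}$. This is at most $2/\sqrt k$, because $k\ge9$. ∎

## 8 Proof of the Main Theorem

### 8.1 Expected Availability

Define the *shortfall* of item $j$ as $\Delta_j=(\frac12-S_j(n))^+$. Let $Y_j$ be the sum of $r_j$ over all $nK$ rounds. Let $Z_j$ be the number of rounds whose valuation $u^t$ satisfies $u^t(\{j\})>Q_j$. Neither $Y_j$ nor $Z_j$ depends on the arrival order.

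**Lemma 3.** *In every execution, $\Delta_j\le4\eta+Z_j/K+(Y_j/K-1)^+$.*

*Proof.* A round lowers the running weight by $S_jb_j/K$, where we take $b_j=0$ once $j$ is sold. So $K(1-S_j(n))$ is the sum of $S_jb_j$ over all rounds.

Call a round with $b_j=1$ *ordinary* if $u^t(\{j\})\le Q_j$. Suppose that there is an ordinary round, and consider the last one. By the tie-breaking rule, the price in that round satisfies $p_j<u^t(\{j\})\le Q_j$. In particular $Q_j>0$.

Item $j$ belonged to $J$ in all earlier rounds. Writing $\xi=S_jb_j-r_j/2$ for each of them, we get $\prod(1+\eta\xi)<R$. We have $\xi^2\le S_jb_j+r_j/2$, and $\ln(1+x)\ge x-x^2$ for $x\ge-1/2$. Summing over the earlier rounds gives
$$\ln R\ge\eta(1-\eta)\sum S_jb_j-\eta(1+\eta)\,Y_j/2.$$

The last ordinary round and all later rounds add at most $1+Z_j$ to the sum of $S_jb_j$. Hence
$$1-S_j(n)\le\frac{1+Z_j}{K}+\frac{\ln R}{\eta(1-\eta)K}+\frac{1+\eta}{1-\eta}\cdot\frac{Y_j}{2K}.$$
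This also holds if there is no ordinary round, since then $1-S_j(n)\le Z_j/K$.

Now $1/K\le\eta$, and the middle term is at most $3\eta/2$. Since $\frac{1+\eta}{1-\eta}\le1+3\eta\le2$, the last term is at most $\frac12+\frac{3\eta}2+(Y_j/K-1)^+$. Subtracting $1/2$ proves the claim. ∎

**Lemma 4.** *For all $i$ and $j$, $\ \mathbb E[\mu_{ij}\Delta_j]\le10\eta\,\mathbb E[\mu_{ij}]$.*

*Proof.* Let $u_h\sim D_h$ be a fresh draw. Exchange it with the $\ell$-th sample of bidder $h$ used for $Q_j$. This shows that $\Pr[u_h(\{j\})>Q_j]$ is at most the probability that this sample has the strictly largest value for $\{j\}$ among all $nk$ samples. These $nk$ events are disjoint, so
$$\sum_h\Pr[u_h(\{j\})>Q_j]\le1/k.$$
Since $Z_j$ is independent of the table, $\mathbb E[Z_j/K\mid\text{table}]\le1/k\le\eta$.

Given the table, $Y_j$ is a sum of independent $[0,1]$-valued variables with total mean $KX_j$. Its variance is at most $KX_j$. Using $\sqrt{X_j}\le1+(X_j-1)^+$ and $1/\sqrt K\le\eta$, we obtain
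$$\mathbb E[(Y_j/K-1)^+\mid\text{table}]\le(X_j-1)^++\sqrt{X_j/K}\le2(X_j-1)^++\eta.$$

Lemma 3 now gives $\mathbb E[\Delta_j\mid\text{table}]\le6\eta+2(X_j-1)^+$. Multiply by $\mu_{ij}$, take expectations, and apply Lemma 2 with $1/\sqrt k\le\eta$. ∎

### 8.2 Value of the Purchased Bundles

**Lemma 5.** *The expected welfare of Algorithm 2 satisfies*
$$\mathrm{ALG}\ge\sum_{i,j}\Bigl(\tfrac12\,\mathbb E[\mu_{ij}]-12\,\mathbb E[\mu_{ij}\Delta_j]\Bigr)-\frac1{\eta K}\sum_j\mathbb E[p_j(0)].$$

*Proof.* Consider round $t$ of step $s$, with bidder $i$. Condition on $\mathcal H$, which consists of $\mathcal F_{s-1}$ and the valuations and reference profiles of the earlier rounds of this step. Write $M_j=M_j(s-1)$ and set
$$\alpha_j=\min\{S_j,\tfrac12\}\cdot\mathbf 1[S_j(1-N_j/K)\ge\tfrac13],\qquad q_j=M_j\alpha_j.$$
Then $q_j\in[0,1]$, and $q_j=0$ outside the offered set $O$.

Compare the demand of $u^t$ with the following random bundle. Complete $u^t$ to a profile using independent uniform entries of the table, and solve its LP. Pick the bundle $T$ with probability $y_{i,T}$, and the empty bundle with the remaining probability. Keep each $j\in T$ with probability $q_j$.

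The result is a subset of $O$, and its value is at least the sum of the supporting values of the kept items. The completed profile is distributed as a reference profile. Since $B^t$ maximizes utility,
$$\mathbb E\Bigl[u^t(B^t)-\sum_jp_jb_j\Bigm|\mathcal H\Bigr]\ge\sum_jq_j(\mu_{ij}-x_{ij}p_j).$$

We have $q_j\le M_j/2$, $x_{ij}=\mathbb E[r_j\mid\mathcal H]$ and $b_j=M_jS_jb_j$. Let $p_j'$ be the price after the round. Then
$$\begin{aligned}\mathbb E[u^t(B^t)\mid\mathcal H]&\ge\sum_jM_j\alpha_j\mu_{ij}+\sum_jM_j\,\mathbb E[p_j(S_jb_j-r_j/2)\mid\mathcal H]\\&=\sum_jM_j\alpha_j\mu_{ij}+\frac1\eta\sum_jM_j\,\mathbb E[p_j'-p_j\mid\mathcal H].\end{aligned}\tag{5}$$
By Lemma 1(3), $\mathrm{ALG}$ is $1/K$ times the sum of the expected left sides over all steps and rounds. We bound the two terms on the right separately.

*The value term.* We claim that $\alpha_j\ge\frac12-3\Delta_j$. If the running weight is at least $1/3$, this follows from $S_j\ge S_j(n)\ge\frac12-\Delta_j$. Otherwise $\Delta_j>1/6$, and the right side is negative.

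Also, $M_j\le4$ by (2), and $\mu_{ij}$ is determined by $\mathcal F_0$. By Lemma 1(2), each of the $K$ rounds of bidder $i$ therefore contributes at least
$$\tfrac12\,\mathbb E[M_j(\sigma(i)-1)\,\mu_{ij}]-12\,\mathbb E[\mu_{ij}\Delta_j]=\tfrac12\,\mathbb E[\mu_{ij}]-12\,\mathbb E[\mu_{ij}\Delta_j]$$
for item $j$.

*The price term.* All prices are nonnegative and integrable, since $p_j\le(1+\eta)^{nK}Q_j$. Summed over the rounds of step $s$, the expected price term of item $j$ is
$$\tfrac1\eta\,\mathbb E\bigl[M_j(s-1)\bigl(p_j(s)-p_j(s-1)\bigr)\bigr].$$
The price $p_j(s)$ is determined by $\mathcal G_s$. So Lemma 1(1) gives $\mathbb E[M_j(s-1)p_j(s)]=\mathbb E[M_j(s)p_j(s)]$. The sum over $s$ telescopes to
$$\tfrac1\eta\bigl(\mathbb E[M_j(n)p_j(n)]-\mathbb E[p_j(0)]\bigr)\ge-\tfrac1\eta\,\mathbb E[p_j(0)].$$
Adding both bounds and dividing by $K$ proves the lemma. ∎

### 8.3 Proof of Competitive Ratio

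It remains to bound the initial prices. In any profile, associate each item with a bidder who has the largest singleton value for it. Each bidder is associated with at most $d$ items of positive value. Giving each bidder the best of her associated items shows that $\sum_j\max_iv_i(\{j\})$ is at most $d$ times the maximum welfare. Each $Q_j$ is a maximum over $k$ profiles, so
$$\sum_j\mathbb E[p_j(0)]=\frac1R\sum_j\mathbb E[Q_j]\le\frac{kd}{R}\,\mathrm{OPT}=\mathrm{OPT}.$$

We have $1/(\eta K)\le\eta$ and $120\eta<1/2$. Lemmas 4 and 5 together with (3) give
$$\mathrm{ALG}\ge\bigl(\tfrac12-120\eta\bigr)\sum_{i,j}\mathbb E[\mu_{ij}]-\eta\,\mathrm{OPT}\ge\bigl(\tfrac12-121\eta\bigr)\mathrm{OPT}=\bigl(\tfrac12-\varepsilon\bigr)\mathrm{OPT}.$$
This proves Theorem 1. ∎

## 9 A Bound Independent of the Number of Items

For Theorem 2, we replace prices by quotas. Set
$$\beta=\lceil1/\varepsilon\rceil,\qquad K=n\beta(\beta+1),\qquad c=\tfrac12(1-1/\beta).$$
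Fix a deterministic rule for choosing a welfare-maximizing integral allocation.

> **Algorithm 3.**
>
> *Preparation.* Read $K$ sample profiles. Let $\nu_{ij}$ be the number of them whose optimal allocation gives $j$ to $i$.
>
> *Line 2 of Algorithm 1, for bidder $i$.* For $j\in J$, put $q_j=c/S_j$. Choose $B^1,\dots,B^K\subseteq J$ to maximize $\sum_tu^t(B^t)$, subject to each item $j$ lying in at most $\lceil q_j(\nu_{ij}+\beta)\rceil$ bundles. Break ties without regard to $\tau$.
>
> The bidder pays her VCG payment. This is the maximum value that the other $K-1$ valuations could obtain under the same quotas, minus the value they do obtain.

*Proof of Theorem 2.* The quotas do not depend on the bidder's report. Each step is thus a VCG auction [15, Section 9.3] for every realization of the samples and of $\tau$, and the mechanism is universally truthful. It uses $2K-1=O(n/\varepsilon^2)$ samples per bidder.

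The step of bidder $i$ lowers $S_j$ by
$$\frac{S_jN_j}K\le\frac{c\,\nu_{ij}+\beta+1}{K}.$$
Since $\sum_i\nu_{ij}\le K$, the total decrease is at most $c+1/\beta=1-c$. By induction over the steps, $S_j\ge c$ always holds. So $q_j\le1$, and Lemma 1 applies.

Let $\bar x_{ij}$ be the probability that $i$ receives $j$ in the optimal allocation of $v\sim D$. Let $\bar\mu_{ij}$ be the expected supporting value of $j$ in her bundle, counted as zero if she does not receive it. Then $\sum_{i,j}\bar\mu_{ij}=\mathrm{OPT}$. We ignore pairs with $\bar x_{ij}=0$.

Condition on the history before $i$ arrives. For the analysis, complete each $u^t$ with its own independent draw from $D_{-i}$, and let $T^t$ be the bundle of $i$ in the optimum of that profile. The number $L_j$ of bundles $T^t$ that contain $j$ is binomial with parameters $K$ and $\bar x_{ij}$.

Delete all items outside $J$. Keep each $j\in J$ in a uniformly random selection of
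$$\bigl\lceil q_j\min\{L_j,\nu_{ij}+\beta\}\bigr\rceil\le L_j$$
of the bundles that contain it. The resulting bundles respect the quotas. Given which bundles contain $j$, each of the corresponding supporting values has mean $\bar\mu_{ij}/\bar x_{ij}$.

Algorithm 3 does at least as well as this solution, and $q_j\mathbf 1[j\in J]=cM_j$. By Lemma 1(3), the conditional expected value of bidder $i$ is at least
$$\frac cK\sum_jM_j(\sigma(i)-1)\,\frac{\bar\mu_{ij}}{\bar x_{ij}}\,\psi_{ij}(\nu_{ij}),\qquad\text{where }\psi_{ij}(\nu)=\mathbb E\bigl[\min\{L_j,\nu+\beta\}\bigr].$$

The count $\nu_{ij}$ is determined by $\mathcal F_0$, so Lemma 1(2) removes the factor $M_j$ in expectation. Moreover, $\nu_{ij}$ is an independent copy of $L_j$. Using $(x-\beta)^+\le x^2/(4\beta)$, we get
$$\mathbb E[\psi_{ij}(\nu_{ij})]=K\bar x_{ij}-\mathbb E[(L_j-\nu_{ij}-\beta)^+]\ge K\bar x_{ij}-\frac{2K\bar x_{ij}}{4\beta}.$$
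Summing over $i$ and $j$ yields
$$\mathrm{ALG}\ge c\Bigl(1-\frac1{2\beta}\Bigr)\mathrm{OPT}\ge\Bigl(\frac12-\varepsilon\Bigr)\mathrm{OPT}.\qquad∎$$

## 10 Discussion and Outlook

Neither mechanism tries to predict which items a bidder will substitute for those that are gone. Her copies face the same remaining items as she does, so any substitution is recorded in the weights when it happens. This is why the order need not be known.

**The Number of Samples.** We prove no lower bound on the number of samples. The factor $\log d$ enters through Lemma 3, as the number of price increases needed to get from $Q_j/R$ to $Q_j$. It remains open whether the $O(\log\log m)$ bound of [19] extends to unknown orders.

**Stronger Adversaries.** Lemma 1 requires that a bidder be indistinguishable from her unread samples when she is selected. Our theorems do not cover an adversary who sees these samples or future valuations in advance.

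**Subadditive Bidders.** We control the availability of each item separately, which suffices because of the supporting values. For subadditive valuations, one would have to say more about which sets of items survive together.

## 11 Conclusion

We have shown that truthful mechanisms can approach the optimal ratio $2$ for XOS bidders without knowing the distributions, a bound on the values, or the arrival order. For constant $\varepsilon$, $O(\min\{n,\log m\})$ samples per bidder suffice, even against an adaptive adversary. The logarithmic bound is achieved in polynomial time, with demand queries, by posted item prices.
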